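\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
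\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}


\begin{document}

\title{General covers of the line have balanced syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A vector bundle on $\PP^1$ is \emph{balanced} if it is a direct sum of
line bundles whose degrees differ by at most one.

We study the bundles that a branched cover of the complex projective
line attaches to the representations of its monodromy group. For a
connected Galois cover $f:Z\to\PP^1$ with group $G$ and a
representation $V$ of $G$, put
\[
E_V=(f_*\OOO_Z\otimes V)^G.
\]
The basic case is the Galois closure of a simply branched cover
$C\to\PP^1$ of degree $d$ and genus $g$. Here $G$ is the symmetric
group $\SSS_d$, there are $2g+2d-2$ branch points, and we get a bundle
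$E_\lambda$ for every partition $\lambda$ of $d$. The degrees of the
summands of $E_\lambda^\vee$ are called the scrollar invariants of
$\lambda$ (see \cite{CVZ}).

The bundle $E_{(d-1,1)}^\vee$ is the Tschirnhausen bundle. By a theorem
of Ballico \cite{Ba}, it is balanced for a general cover. Bujokas and
Patel \cite{BP} conjectured that all the syzygy bundles of a general
cover are balanced when $g$ is large compared with $d$. They proved this
for the first syzygy bundle, and for all of them when $g\equiv1 \pmod d$
(see also \cite{DP}). In small genus the statement fails (see
\cite{BP}, \cite{BH}). We prove the conjecture. More generally, we find
the splitting type of every $E_\lambda$ for a general cover of large
genus.

\begin{example}[see \cite{CE}, \cite{CVZ}]
\label{ExSyz}
Let $d\ge4$. The curve $C$ has a relative canonical embedding in a
$\PP^{d-2}$-bundle over $\PP^1$. The terms of the relative minimal
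resolution of $\OOO_C$ come from vector bundles $S_1,\dots,S_{d-2}$ on
$\PP^1$, the \emph{syzygy bundles}. The last one is a line bundle, and
\[
\rk S_i=\frac{i(d-2-i)}{d-1}\binom{d}{i+1},\qquad 1\le i\le d-3.
\]
Castryck, Vermeulen and Zhao proved that for these $i$ the bundle $S_i$
of a simply branched cover has, up to a twist, the splitting type of
$E_\lambda^\vee$ with $\lambda=(d-i-1,2,1^{i-1})$.
\end{example}

\begin{example}[see \cite{CVZ}]
\label{ExHook}
Let $\lambda=(d-j,1^j)$ be a \emph{hook}. Then
$E_\lambda\simeq\Lambda^jE_{(d-1,1)}$, so its general splitting type is
given by Ballico's theorem. Let $q$ be the remainder of $g$ modulo
$d-1$. The largest and the smallest degrees of the summands of
$E_\lambda$ differ by $\min(j,\,q,\,d-1-j,\,d-1-q)$. So for
$2\le j\le d-3$ this bundle is unbalanced in infinitely many genera.
\end{example}

It turns out that hooks are the only exceptions.

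\begin{theorem}
\label{main}
Let $\lambda$ be a partition of $d$ that is not a hook, and let $r$ be
the dimension of the corresponding representation of $\SSS_d$. If
$2g+2d-2\ge r^4$, then $E_\lambda$ is balanced for a general simply
branched cover of degree $d$ and genus $g$.
\end{theorem}

\begin{corollary}
\label{BPconj}
If $d\ge 4$ and $g\ge d^4\,16^d$, then all the syzygy bundles of a
general cover of $\PP^1$ of degree $d$ and genus $g$ are balanced.
\end{corollary}

We make no claim that these bounds are sharp. Theorem \ref{main} is
deduced from a statement about an arbitrary finite group $G$. Let $V$ be
an irreducible representation of $G$ of dimension $r$. For $\gamma\in G$
let $A_\gamma$ be the semisimple operator on $V$ with eigenvalues in
$[0,1)$ such that $\gamma$ acts as $\exp(2\pi\ii A_\gamma)$. Fix an
irreducible component of the Hurwitz space of connected $G$-covers of
$\PP^1$. We call an element $\gamma$ of order $m$ \emph{frequent} if its
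conjugacy class is the inertia class of at least $mr^4/2$ branch points.
Let $\kk\subset\End V$ be the Lie algebra generated by the operators
$A_\gamma$ with $\gamma$ frequent. It is $G$-invariant, so it defines a
subbundle $\ad_\kk E_V\subset\End E_V$.

\begin{theorem}
\label{general}
For a general cover in the given component the following assertions
hold.
\begin{enumerate}
\item If $\kk\supset\fsl(V)$, then $E_V$ is balanced.
\item If all the inertia elements are frequent, then
$H^1(\PP^1,\ad_\kk E_V)=0$.
\end{enumerate}
\end{theorem}

It is known that for general branch points the consecutive degrees in
the splitting type of $E_V$ differ by at most one. This is an argument
of Grauert--M\"ulich type, used for isomonodromic deformations by
Landesman and Litt \cite{LL}; for rank two see also \cite{He}. We start
from the same argument (Lemma \ref{GM}). Then we differentiate the
destabilizing part of $\End E_V$ with respect to the branch points until
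it becomes flat, and compare two estimates for its degree. For the
symmetric group the algebra $\kk$ was computed by Marin \cite{Ma}.

\section{Preliminaries}

\begin{notation}
\label{not}
Let $f:Z\to\PP^1$ be a connected $G$-cover and let $V$ be an irreducible
representation of $G$ of dimension $r$. We choose a coordinate $x$ such
that $\infty$ is not a branch point, and write:
\begin{itemize}
\item $E=E_V$.
\item $p_1,\dots,p_b$: the branch points.
\item $\gamma_i$: the inertia element at a chosen point of $Z$ over
$p_i$. If its order is $m$, it multiplies the local coordinate
$(x-p_i)^{1/m}$ by $e^{2\pi\ii/m}$.
\item $A_i=A_{\gamma_i}$.
\item $F^jW$: the sum of the line summands of degree at least $j$ of a
bundle $W$ on $\PP^1$. This subbundle does not depend on the splitting.
\item $W\ge j$: the condition $F^jW=W$.
\item $I^\perp$: the orthogonal complement of $I\subset\End V$ for the
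form $\tr(MM')$.
\end{itemize}
The condition $W\ge j$ is equivalent to $H^1(W(-j-1))=0$. So it is
preserved by extensions, and it passes from $W$ to $W'$ whenever there
is a generically surjective map $W\to W'$.

We fix a $G$-invariant Hermitian product on $V$. The operators
$A_\gamma$ are Hermitian, and $A_{\eta\gamma\eta^{-1}}=\eta
A_\gamma\eta^{-1}$. We give $\End V$ the Hermitian product
$\langle M,M'\rangle=\tr(MM'^*)$.
\end{notation}

Local sections of $E$ are $G$-equivariant maps from open subsets of $Z$
to $V$. Differentiation of these maps is a connection $\nabla$ on $E$
with logarithmic poles at the branch points. Put $u=x-p_i$. Near $p_i$
the bundle $E$ is trivialized by the sections $u^{A_i}v$, $v\in V$, and
the residue of $\nabla$ is $A_i$. The bundle $\End E$ is trivialized by
the sections $u^{\ad A_i}M$, $M\in\End V$. We identify the fibres of $E$
and $\End E$ at $p_i$ with $V$ and $\End V$ in this way. Since
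$u^{\ad A_i}A_i=A_i$, the residue extends to a flat section of $\End E$
near $p_i$, which we also denote by $A_i$.

A subbundle $N\subset\End E$ is \emph{flat} if it is preserved by
$\nabla$. Away from the branch points a flat subbundle consists of the
equivariant maps with values in some $G$-submodule $I\subset\End V$.
This is a bijection between flat subbundles and submodules.

\begin{lemma}
\label{flat}
Let $N$ be the flat subbundle corresponding to $I$, and let $\delta_i$
be the trace of the residue of $\nabla|_N$ at $p_i$. Then
$\deg N=-\sum\delta_i$. If $\gamma_i$ has order $m$, then one of the
following holds:
\begin{itemize}
\item $\delta_i\ge1/m$;
\item $\delta_i=0$, $[A_i,I]\subset I$, and the fibre of $N$ at $p_i$ is
$I$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula for the degree is the residue theorem for $\det N$. Put
$A=A_i$ and let $\End V=\bigoplus M_\alpha$ be the decomposition into
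eigenspaces of $\ad A$. It is orthogonal, and every $\alpha$ lies in
$\frac1m\ZZ$. The subspaces
\[
I_{\le\alpha}=I\cap\bigoplus_{\alpha'\le\alpha}M_{\alpha'}
\]
are preserved by the unitary operator $\exp(2\pi\ii\ad A)$, which is
conjugation by $\gamma_i$. Choose an orthonormal basis $\{e_j\}$ of $I$
that is adapted to this filtration and consists of eigenvectors of this
operator. Write $e_j=\sum_\alpha e_{j,\alpha}$ with $e_{j,\alpha}\in
M_\alpha$, and let $\alpha_j$ be the largest $\alpha$ that occurs. All
the $\alpha$ that occur are congruent to $\alpha_j$ modulo $\ZZ$. Hence
\[
u^{\alpha_j}e_j=\sum_\alpha u^{\alpha_j-\alpha}\,u^{\ad A}e_{j,\alpha}
\]
is a regular section of $\End E$ with value $e_{j,\alpha_j}$ at $p_i$.
These values are linearly independent because the basis is adapted to
the filtration. So the sections $u^{\alpha_j}e_j$ form a local frame of
$N$, and $\delta_i=\sum\alpha_j\in\frac1m\ZZ$.

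We have $\langle[A,e_j],e_j\rangle\le\alpha_j$, with equality only if
$e_j\in M_{\alpha_j}$. Summing over $j$ gives
\[
\tr(\Pi\circ\ad A)\le\delta_i,
\]
where $\Pi$ is the orthogonal projection of $\End V$ onto $I$. Since
$\Pi$ commutes with $G$, the left side does not change when we replace
$A$ by the average of its $G$-conjugates. This average is a scalar by
Schur's lemma, so the left side is zero. Thus $\delta_i\ge0$. If
$\delta_i=0$, then $e_j=e_{j,\alpha_j}$ for every $j$, and we are in the
second case.
\end{proof}

\begin{construction}
\label{family}
Fix a component of the Hurwitz space. The splitting type of $E$ is
constant on a dense Zariski open subset of it. Take a cover in this
subset and let $(p_1,\dots,p_b)$ vary in a small polydisc
$U\subset\CC^b$. We get a $G$-cover of $\PP^1\times U$ branched along
the disjoint divisors $D_i=\{x=p_i\}$. It defines a bundle $\EEE$ with a
flat connection $\nabla$ that has logarithmic poles along $D=\sum D_i$.
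The local description given above is valid near $D_i$. In particular,
$A_i$ is a flat section of $\End\EEE$ there.

As the splitting type is constant, Grauert's theorem shows that the
subbundles $F^j$ on the lines $\PP^1\times\{p\}$ form subbundles
$F^j\EEE\subset\EEE$ and $F^j\End\EEE\subset\End\EEE$. Let $\TTT$ be the
bundle of vector fields on $\PP^1\times U$ tangent to $D$, and let $T$
be its restriction to a line $\PP^1\times\{p\}$.
\end{construction}

\begin{lemma}
\label{T}
We have $T\ge-1$.
\end{lemma}

\begin{proof}
The line is transversal to $D$, so there is an exact sequence
\[
0\to T\to\OOO(2)\oplus\OOO^{\oplus b}\to\bigoplus_{i=1}^b\CC_{p_i}\to0,
\]
where $\CC_{p_i}$ is the normal space to $D_i$. The sections
$\partial/\partial p_1,\dots,\partial/\partial p_b$ of the middle term
map to a basis of the sections of the last term. Hence $H^1(T)=0$.
\end{proof}

\begin{lemma}[cf.\ \cite{LL}]
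\label{GM}
If $\varphi$ is a local section of $F^2\End\EEE$ near a point of $D_i$,
then the function $\tr(\varphi A_i)$ vanishes on $D_i$.
\end{lemma}

\begin{proof}
The connection induces an $\OOO$-linear map
$F^j\EEE\otimes\TTT\to\EEE/F^{j-1}\EEE$. On each line, the summands of
the source have degree at least $j-1$ by Lemma \ref{T}, and those of the
target have degree at most $j-2$. So this map is zero. Applying this to
the vector field $(x-p_i)\,\partial/\partial x$, we see that the residue
$A_i$ maps $F^j$ to $F^{j-1}$ at every point of $D_i$. On the other
hand, $\varphi$ maps $F^{j-1}$ to $F^{j+1}$. Therefore $\varphi A_i$ is
nilpotent at every point of $D_i$.
\end{proof}

\begin{construction}
\label{chain}
Assume that $E$ is not balanced. Then $\NNN_0=F^2\End\EEE$ is non-zero.
Given a subbundle $\NNN_k\subset\End\EEE$, consider the $\OOO$-linear
map
\[
\sigma_k:\NNN_k\otimes\TTT\to(\End\EEE)/\NNN_k,\qquad
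\varphi\otimes\xi\mapsto\nabla_\xi\varphi.
\]
Let $\NNN_{k+1}/\NNN_k$ be the saturation of its image, and let $Q_k$ be
the cokernel of
\[
\sigma_k:\NNN_k\otimes\TTT\to\NNN_{k+1}/\NNN_k.
\]
The sheaf $\NNN_{k+1}$ is a subbundle outside a set of codimension at
least two, and $Q_k$ is a torsion sheaf. So after replacing $U$ by a
smaller polydisc, possibly with another centre, we may assume that
\begin{itemize}
\item $\NNN_{k+1}$ is a subbundle;
\item the support of $Q_k$ contains no line $\PP^1\times\{p\}$;
\item each $D_i$ is contained in this support or is disjoint from it.
\end{itemize}
We repeat this step until $\sigma_l=0$ and obtain a chain
\[
0\neq\NNN_0\subsetneq\NNN_1\subsetneq\dots\subsetneq\NNN_l\subset\End\EEE.
\]
Fix a point $p\in U$. Let $N_k$ be the restriction of $\NNN_k$ to
$\PP^1\times\{p\}$, and let $q_k$ be the length of the restriction of
$Q_k$. The subbundle $N_l$ is flat. Let $I\subset\End V$ be the
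corresponding submodule and let $\delta_i$ be the numbers of Lemma
\ref{flat} for $N_l$.
\end{construction}

\section{Arbitrary finite groups}

Here we prove Theorem \ref{general}. Up to the end of the proof of
Proposition \ref{key} we assume that the general bundle $E$ is not
balanced, and we use the notation of Construction \ref{chain}. The point
of the first estimate is that it does not depend on $b$.

\begin{lemma}
\label{count}
We have
\[
\sum_{k=0}^{l-1}q_k+\sum_{i=1}^b\delta_i<\frac{r^4}{2}.
\]
\end{lemma}

\begin{proof}
We have $N_0\ge0$, and the map $N_k\otimes T\to N_{k+1}/N_k$ is
generically surjective. By Lemma \ref{T} and induction, $N_k\ge-k$ for
all $k$. The image of this map has colength $q_k$, and its summands have
degree at least $-k-1$. Put $n_k=\rk N_k$. Since $n_k\ge k+1$, we get
\[
\deg(N_{k+1}/N_k)\ge q_k-n_k(n_{k+1}-n_k)\ge
q_k-\frac{n_{k+1}^2-n_k^2}{2}.
\]
Add these inequalities and use $\deg N_0>0$ and $n_l\le r^2$. This gives
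$\deg N_l>\sum q_k-r^4/2$. It remains to recall that
$\deg N_l=-\sum\delta_i$.
\end{proof}

We call an index $i$ \emph{good} if $\delta_i=0$ and $D_i$ is disjoint
from the supports of all the sheaves $Q_k$.

\begin{lemma}
\label{good}
If $i$ is good, then $[A_i,I]\subset I$ and $A_i\in I^\perp$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $\tr(\varphi A_i)$ vanishes on $D_i$
for every local section $\varphi$ of $\NNN_k$. For $k=0$ this is Lemma
\ref{GM}. Suppose that it holds for some $k<l$. Let $\varphi$ be a local
section of $\NNN_k$ and let $\xi$ be a local section of $\TTT$. Since
$A_i$ is flat,
\[
\tr\bigl((\nabla_\xi\varphi)A_i\bigr)=\xi\bigl(\tr(\varphi A_i)\bigr).
\]
The right side vanishes on $D_i$ because $\xi$ is tangent to $D_i$. As
$Q_k$ is zero near $D_i$, the sections $\varphi$ and
$\nabla_\xi\varphi$ generate $\NNN_{k+1}$ there. This completes the
induction.

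Thus $A_i$ is orthogonal to the fibre of $N_l$ at $p_i$. Since
$\delta_i=0$, Lemma \ref{flat} shows that this fibre is $I$ and that
$[A_i,I]\subset I$.
\end{proof}

\begin{proposition}
\label{key}
We have $I\subset\kk^\perp$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a frequent element of order $m$. All the terms of the
sum in Lemma \ref{count} are non-negative. If $\gamma_i$ is conjugate to
$\gamma$ and $i$ is not good, then the point $p_i$ contributes at least
$1/m$ to this sum. So there are fewer than $mr^4/2$ such indices, and
$\gamma$ is conjugate to $\gamma_i$ for some good $i$. Since $I$ is
$G$-invariant, Lemma \ref{good} gives
\[
[A_\gamma,I]\subset I\quad\text{and}\quad A_\gamma\in I^\perp.
\]
The trace form is invariant, so also $[A_\gamma,I^\perp]\subset
I^\perp$. Therefore $I^\perp$ contains all the iterated brackets of the
generators of $\kk$, that is, $\kk\subset I^\perp$.
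\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(1) Suppose that $\kk\supset\fsl(V)$ and that the general bundle $E$ is
not balanced. By Proposition \ref{key}, the submodule $I$ consists of
scalars. But $N_l$ contains the non-zero subbundle $N_0$, which consists
of nilpotent endomorphisms. This is a contradiction.

(2) By semicontinuity it is enough to prove the vanishing for one cover
in the component. The algebra $\kk$ is generated by Hermitian operators,
so it is closed under $M\mapsto M^*$. Hence the trace form is
non-degenerate on $\kk$, and $\End V=\kk\oplus\kk^\perp$. All the
operators $A_i$ lie in $\kk$, so both summands are preserved by every
$\ad A_i$. The local frames $u^{\ad A_i}M$ now show that
\[
\End E=\ad_\kk E\oplus N',
\]
where $N'$ is the flat subbundle corresponding to $\kk^\perp$. They also
show that the trace form makes $\ad_\kk E$ self-dual.

If $E$ is balanced, then $F^2\End E=0$. Otherwise $F^2\End E\subset
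N_l\subset N'$ by Proposition \ref{key}. In both cases $\ad_\kk E$ has
no summand of degree $\ge2$. By self-duality it has no summand of degree
$\le-2$, so $H^1(\ad_\kk E)=0$.
\end{proof}

\section{The symmetric group}

From now on $G=\SSS_d$, all the inertia elements are transpositions, and
$V$ corresponds to a partition $\lambda$ that is not a hook. In
particular, $d\ge4$. We assume that $b=2g+2d-2\ge r^4$, so that
transpositions are frequent. By the theorem of L\"uroth and Clebsch (see
\cite{Fu}), the Hurwitz space is irreducible, and for a suitable
standard system of loops the monodromy of a cover has the form
\begin{equation}
\label{pairs}
(\tau_1,\tau_1,\tau_2,\tau_2,\dots,\tau_{b/2},\tau_{b/2}).
\end{equation}

If $\lambda$ is self-conjugate, then $V\simeq V^\vee\otimes\sgn$. So
there is a non-degenerate bilinear form $\beta$ on $V$ with
\[
\beta(\gamma v,\gamma v')=\sgn(\gamma)\,\beta(v,v').
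\]
It is unique up to a scalar, hence symmetric or alternating. Let
$\osp(V)$ be the Lie algebra of its isometry group.

\begin{theorem}[Marin \cite{Ma}]
\label{Marin}
Let $\lambda$ be a partition that is not a hook. Consider the Lie
subalgebra of $\End V$ generated by the transpositions. Its derived
algebra is $\fsl(V)$ if $\lambda$ is not self-conjugate, and is
$\osp(V)$ if $\lambda$ is self-conjugate.
\end{theorem}

For a transposition $\tau$ we have $A_\tau=(1-\tau)/4$. So Theorem
\ref{Marin} computes $[\kk,\kk]$, and Theorem \ref{general}(1) gives the
following.

\begin{lemma}
\label{nonself}
If $\lambda$ is not self-conjugate, then $E$ is balanced for a general
cover.
\end{lemma}

In the rest of this section $\lambda$ is self-conjugate. The two
eigenspaces of a transposition $\tau$ are isotropic for $\beta$. Hence
they have dimension $r/2$, and the operator
\[
B_\tau=A_\tau-\tfrac14=-\tfrac14\tau
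\]
lies in $\osp(V)$. It follows that
$\beta(u^{A_i}v,u^{A_i}v')=u^{1/2}\beta(v,v')$. So $\beta$ induces a
non-degenerate pairing
\[
E\otimes E\to E_{\sgn}\simeq\OOO(-b/2).
\]
For a general cover write
\[
E\simeq\bigoplus_{j=1}^r\OOO(e_j-b/4),\qquad e_1\ge\dots\ge e_r.
\]
The pairing shows that $e_j=-e_{r+1-j}$. The numbers $e_j$ lie in $\ZZ$
if $4$ divides $b$, and in $\frac12+\ZZ$ otherwise.

By Theorem \ref{Marin} we have
$\osp(V)\subset\kk\subset\osp(V)\oplus\CC$. So the flat subbundle
corresponding to $\osp(V)$ is a direct summand of $\ad_\kk E$. It is
isomorphic to $(\Sym^2E)(b/2)$ if $\beta$ is alternating, and to
$(\Lambda^2E)(b/2)$ if $\beta$ is symmetric. By Theorem
\ref{general}(2), its summands have degree at least $-1$. Therefore
\begin{equation}
\label{ineq}
\begin{cases}
2e_1\le1&\text{if $\beta$ is alternating,}\\
e_1+e_2\le1&\text{if $\beta$ is symmetric.}
\end{cases}
\end{equation}
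Since $e_1-e_r=2e_1$, this settles the first case.

\begin{lemma}
\label{alt}
If $\beta$ is alternating, then $E$ is balanced for a general cover.
\end{lemma}

In the symmetric case \eqref{ineq} still allows the type
$(1,0,\dots,0,-1)$. We exclude it by a parity argument.

\begin{lemma}
\label{four}
If $\beta$ is symmetric, then $4$ divides $r$.
\end{lemma}

\begin{proof}
Let $w_j$ be the number of hook lengths of $\lambda$ divisible by $2^j$.
It equals the number of rim hooks of length $2^j$ that are removed in
passing from $\lambda$ to its $2^j$-core \cite[\S2.7]{JK}. In
particular, $w_j\le\lfloor d/2^j\rfloor$. By the hook length formula,
the exponent of $2$ in $r$ is
\[
\sum_{j\ge1}\bigl(\lfloor d/2^j\rfloor-w_j\bigr).
\]
Since $\lambda$ is self-conjugate, the diagonal hooks have odd length
and the other hooks come in pairs of equal length. So $w_j$ is even for
$j\ge1$.

Let $2^J\le d<2^{J+1}$, where $J\ge2$. The term with $j=J$ equals $1$.
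Suppose that $4$ does not divide $r$. Then all the other terms vanish,
so $\lfloor d/2^j\rfloor=w_j$ is even for $1\le j<J$. Hence
$d=2^J+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $w_{J-1}=2$. Thus
$\lambda$ is obtained from a diagram with $\varepsilon$ boxes by adding
two rim hooks.

Let $k$ be the number of diagonal boxes of $\lambda$. A rim hook
contains at most one diagonal box, so $k\le2+\varepsilon$. Moreover,
$k\equiv d\pmod2$ because $\lambda$ is self-conjugate, and $k\ge2$
because $\lambda$ is not a hook. Hence $k=2+\varepsilon$, and
$(d-k)/2=2^{J-1}-1$ is odd.

The restriction of $V$ to the alternating group $\AAA_d$ is a sum of two
non-isomorphic irreducible representations. By Frobenius's formula
\cite[\S2.5]{JK}, their characters are not real when $(d-k)/2$ is odd.
Then they are dual to each other, and $V$ has only one
$\AAA_d$-invariant symmetric form up to a scalar. This is the
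$\SSS_d$-invariant form, which is not proportional to $\beta$. So
$\beta$ is alternating, a contradiction.
\end{proof}

\begin{lemma}
\label{spin}
If $\beta$ is symmetric and $4$ divides $b$, then the orthogonal bundle
$E(b/4)$ is associated with a principal $\Spin(V)$-bundle.
\end{lemma}

\begin{proof}
The line bundle $\OOO(b/4)$ has a unique logarithmic connection with
residue $-1/4$ at each branch point and no other poles. Its square is
dual to $E_{\sgn}$ as a bundle with connection. So $E(b/4)$ has a
logarithmic connection that preserves its quadratic form. Away from the
branch points it is the flat $\SO(V)$-bundle whose monodromy is obtained
from \eqref{pairs} by replacing each $\tau$ with $\exp(2\pi\ii B_\tau)$.
It is extended across the corresponding branch point by the frame
$\exp(B_\tau\log u)$.

Take all these exponentials in $\Spin(V)$. They define the required
principal bundle as soon as the product of the $b$ lifted monodromies
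equals $1$. This product is $z_{\tau_1}\cdots z_{\tau_{b/2}}$, where
\[
z_\tau=\exp(4\pi\ii B_\tau)\in\Spin(V).
\]
The element $z_\tau$ lies over $-1\in\SO(V)$, so it is central. By Lemma
\ref{four} we have $\lambda\neq(2,2)$, so $d\ge5$. The group $\AAA_d$ is
then perfect, and it acts on $V$ through $\SO(V)$. It permutes the
transpositions transitively. Hence the central elements $z_\tau$ are
conjugate in $\Spin(V)$, so they are all equal to one element $z$.

A cocharacter $(c_1,\dots,c_{r/2})$ of a maximal torus of $\SO(V)$ lifts
to $\Spin(V)$ if and only if $\sum c_j$ is even. The operator $4B_\tau$
generates a cocharacter with all $c_j=\pm1$, and $r/2$ is even by Lemma
\ref{four}. Therefore $z^2=\exp(2\pi\ii\cdot4B_\tau)=1$. Since $b/2$ is
even, $z^{b/2}=1$.
\end{proof}

\begin{lemma}
\label{sym}
If $\beta$ is symmetric, then $E$ is balanced for a general cover.
\end{lemma}

\begin{proof}
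By Lemma \ref{four} we have $r\ge4$, so $e_2\ge0$. If $4$ does not
divide $b$, then $e_2\ge1/2$, and \eqref{ineq} gives $e_1=1/2$. So $E$
is balanced.

Suppose that $4$ divides $b$ and that $E$ is not balanced. By
\eqref{ineq} we have $(e_1,\dots,e_r)=(1,0,\dots,0,-1)$. By
Grothendieck's theorem \cite{Gr}, the $\SO(V)$-bundle $E(b/4)$ is given
by a cocharacter. Up to order and signs this cocharacter is
$(1,0,\dots,0)$, which represents the non-trivial element of
$\pi_1(\SO(V))$. This contradicts Lemma \ref{spin}.
\end{proof}

Lemmas \ref{nonself}, \ref{alt} and \ref{sym} together prove Theorem
\ref{main}. The partitions in Example \ref{ExSyz} are not hooks, and for
them $r<d\,2^d$. This gives Corollary \ref{BPconj}.

\end{document}
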